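\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypH}{Hypothesis H$(\kappa,\gamma)$}
\newtheorem*{hypQ}{Hypothesis Q$(\kappa)$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\anon}{\,\cdot\,}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title[Root-Lipschitz regularity by the maximum principle]
{Root-Lipschitz regularity for a degenerate\\ heat equation by the maximum principle}
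\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dunlap and Graham proved that, for suitable nonnegative data, the equation
  $\partial_t u = \tfrac12 u\partial_x^2 u$ has a strong solution whose square root
  stays Lipschitz up to an explicit time.
  We give a short proof of this theorem.
  All the estimates come from the maximum principle, applied to two differential
  identities and a pair of parabolas.
  The argument treats the interval, the half-line, and the line at once, and its
  constants are explicit.
  We also show that weak solutions with Lipschitz square root are unique.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lifetime of regular solutions $u \geq 0$ of the Cauchy problem
\begin{equation}
  \label{eq:main}
  \partial_t u = \frac12 u\,\partial_x^2 u, \quad u(0,\anon) = u_0
\end{equation}
on the real line.
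The diffusivity is proportional to the solution, so it may be zero in one place and
unbounded in another.
As a result, weak solutions can fail to be unique~\cite{DPL87}, and regular solutions
can break down in finite time.

The problem arises in the theory of two-dimensional stochastic heat
equations~\cite{DGu22,DG23}, where $\sqrt u$ is the coefficient of a stochastic
differential equation.
One therefore wants to know how long $\sqrt u$ stays Lipschitz in space.
Dunlap and Graham~\cite{DG25} gave a sharp lower bound on this time for a natural
class of data.
Our purpose is to give a short and elementary proof of their theorem.

We first recall their framework.
Write $\jap{x} \coloneqq (1+x^2)^{1/2}$, and let $\Lip f$ be the Lipschitz constant of
$f$ on $\R$.

\begin{definition}
  \label{def:sol}
  A \emph{weak solution} of \eqref{eq:main} on $[0,\bar T)$ is a nonnegative function
  $u \in C\big([0,\bar T); W^{1,\infty}_\loc(\R)\big)$ with $u(0,\anon) = u_0$ and
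  \begin{equation}
    \label{eq:weak}
    \int_\R u_0\,\psi(0,\anon) + \int_0^{\bar T}\!\!\int_\R
    \Big[u\,\partial_t\psi - \tfrac12 \partial_x(\psi u)\,\partial_x u\Big] = 0
    \quad \text{for all } \psi \in C_c^\infty\big([0,\bar T)\times\R\big).
  \end{equation}
  It is \emph{strong} if $\jap{x}^{-2}u \in L^\infty([0,T]\times\R)$ and
  $\partial_x^2 u \in L^1\big([0,T];L^\infty(\R)\big)$ for every $T < \bar T$.
  It is \emph{root-Lipschitz} if
  $\sup_{t \in [0,T]} \Lip\sqrt{u(t,\anon)} < \infty$ for every $T < \bar T$.
\end{definition}

\begin{remark}
  \label{rem:trace}
  The hypotheses below allow $u_0$ to have corners, whereas a strong solution is $C^1$
  in $x$ at almost every time.
  Since $C^1$ is closed in $W^{1,\infty}_\loc$, norm continuity at $t=0$ is impossible
  unless $u_0 \in C^1$.
  Continuity at $t = 0$ must therefore be read in the weak-$*$ sense: $u(t,\anon) \to u_0$
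  locally uniformly, with locally bounded slopes.
  The solutions we construct are norm continuous for $t > 0$, and also at $t=0$
  whenever $u_0 \in C^1$.
\end{remark}

Let $I$ be $(0,L)$, $\R$, or $\R_+ \coloneqq (0,\infty)$, and set
$d(x) \coloneqq \dist(x,\R\setminus I)$ when $I \neq \R$.
The data in~\cite{DG25} are described by two parameters $\kappa > 0$ and
$\gamma \in [0,2]$.

\begin{hypH}
  The function $u_0 \geq 0$ vanishes off $I$ and $\Lip\sqrt{u_0} < \infty$.
  For some $K \geq 1$ and all $x \in I$,
  \begin{align*}
    K^{-1}d(x)^2 &\leq u_0(x) \leq \kappa d(x)^2
      && \text{if } I = (0,L),\\
    K^{-1}\jap{x}^\gamma &\leq u_0(x) \leq \min\{\kappa x^2 + K,\, K\jap{x}^\gamma\}
      && \text{if } I = \R,\\
    K^{-1}\min\{x^2, x^\gamma\} &\leq u_0(x) \leq \min\{\kappa x^2,\, Kx^\gamma\}
      && \text{if } I = \R_+.
  \end{align*}
\end{hypH}

The following is the main result of that paper.

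\begin{theorem}[Dunlap--Graham]
  \label{thm:DG}
  Under Hypothesis~$\mathrm{H}(\kappa,\gamma)$, the problem \eqref{eq:main} has a strong,
  root-Lipschitz solution on $[0,\kappa^{-1})$.
\end{theorem}

\noindent
The solution $\kappa x^2/(1-\kappa t)$ shows that the time $\kappa^{-1}$ cannot be
improved.

The proof in~\cite{DG25} handles each interval separately.
In each case, it constructs sub- and supersolutions and finds a change of variables,
depending on $I$ and $\gamma$, that makes the equation uniformly parabolic.
It then combines Krylov--Safonov, $W^{2,p}$, and Schauder estimates.
We use neither the changes of variables nor these estimates, and we replace the three
cases by one inequality between pairs of points.

\begin{hypQ}
  We have $u_0 \geq 0$ and $\Lip\sqrt{u_0} \leq \ell$ for some $\ell \in (0,\infty)$.
  For every $\lambda > \kappa$, there exists $B \geq 1$ such that
  \begin{equation}
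    \label{eq:Q}
    u_0(y) \leq B u_0(x) + \lambda (y-x)^2 \quad \text{for all } x,y \in \R.
  \end{equation}
\end{hypQ}

Hypothesis H$(\kappa,\gamma)$ implies Q$(\kappa)$ (Lemma~\ref{lem:HQ}), so
Theorem~\ref{thm:DG} is contained in the next statement.

\begin{theorem}
  \label{thm:main}
  Under Hypothesis~$\mathrm{Q}(\kappa)$, the problem \eqref{eq:main} has a strong,
  root-Lipschitz solution $u$ on $[0,\kappa^{-1})$.
  If $\lambda > \kappa$ and $B \geq 1$ satisfy \eqref{eq:Q}, then for
  $0 < t < \lambda^{-1}$,
  \begin{equation}
    \label{eq:bounds}
    \Lip\sqrt{u(t,\anon)} \leq \Lambda(t) \coloneqq \frac{2B\ell}{1-\lambda t}
    \quad\text{and}\quad
    \|\partial_x^2 u(t,\anon)\|_{L^\infty} \leq 12\Lambda(t)^2 + \frac{6\Lambda(t)}{\sqrt t}.
  \end{equation}
\end{theorem}

The proof has two steps.
First, \eqref{eq:Q} keeps the graph of $u(t,\anon)$ under a family of explicit
parabolas, while the graph cannot bend down sharply because
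$\partial_x^2 u \geq -2/t$.
Such a graph cannot be steep, and this gives the first bound in \eqref{eq:bounds}.
Second, $(\partial_x\sqrt u)^2$ and $\partial_x^2 u$ solve a closed system governed by
a single parabolic operator.
The maximum principle for a linear combination of the two turns the first bound into
the second.

Beyond the weak maximum principle, the only input from parabolic theory is that
\eqref{eq:main} is solvable for smooth, strictly positive, periodic data.
This classical fact serves to produce approximate solutions, and we take no estimate
from it.

We close with a uniqueness theorem, which plays no part in the proof of
Theorem~\ref{thm:main}.

\begin{theorem}
  \label{thm:unique}
  Let $u$ and $v$ be weak solutions of \eqref{eq:main} on $[0,\bar T)$ with the same
  data.
  If each is either strong or root-Lipschitz, then $u = v$.
\end{theorem}

\noindent
For two strong solutions, this was proved in~\cite{DG25}.
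Section~2.3 of that paper asks whether every $u_0$ with Lipschitz square root has a
unique root-Lipschitz weak solution for a short time.
Such data satisfy Q$(\ell^2)$, so Theorems~\ref{thm:main} and~\ref{thm:unique} show
that the answer is yes.

\subsection*{Connection with earlier work}
The basic theory of \eqref{eq:main} and its relatives, including approximation by
positive solutions, was developed in~\cite{DPL87,BDPU90,BU90}; see also~\cite{LQ02}
for regularity results.
The bound $\partial_x^2 u \geq -2/t$ is not new.
It is the analogue of the Aronson--B\'enilan inequality for the porous medium
equation~\cite{AB79}.
For that equation, it is also standard to obtain gradient bounds from semiconvexity,
and to estimate waiting times by comparison with quadratic solutions;
see~\cite{ACK83} for the latter.

The quadratic solutions of \eqref{eq:main} and the evolution equation for
$\partial_x^2 u$ both appear in~\cite{DG25}.
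The persistence of the root-Lipschitz property up to time $\ell^{-2}$ was established
in probabilistic form in~\cite{DGu22,DG23}.
Controlling a derivative by adding a multiple of the square of a lower one is
Bernstein's method.
Our contribution is the condition \eqref{eq:Q} and the observation that, given the
identities \eqref{eq:system}, these old devices prove all of Theorem~\ref{thm:DG}.

\subsection*{Organization}
Section~\ref{sec:estimates} proves \eqref{eq:bounds} for smooth solutions.
In Section~\ref{sec:existence}, we pass to the limit and obtain
Theorems~\ref{thm:DG} and~\ref{thm:main}.
Section~\ref{sec:unique} contains the proof of Theorem~\ref{thm:unique}.

\section{Estimates for smooth solutions}
\label{sec:estimates}

Throughout this section, $u \in C^\infty([0,\infty)\times\R)$ is a strictly positive
solution of \eqref{eq:main} that is periodic in $x$.
We assume that $\Lip\sqrt{u_0} \leq \ell$ and that \eqref{eq:Q} holds for a fixed pair
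$\lambda > 0$ and $B \geq 1$.

\subsection*{Notation}
From now on, the subscripts $t$, $x$, and $y$ denote derivatives.
We set
\begin{equation*}
  S \coloneqq \frac12 u_{xx}, \qquad
  P \coloneqq (\partial_x\sqrt u)^2 = \frac{u_x^2}{4u}, \qquad
  \cL \coloneqq \partial_t - \frac12 u\,\partial_x^2 - u_x\,\partial_x.
\end{equation*}

\subsection{A closed system}
We begin with the equations for $S$ and $P$.

\begin{lemma}
  We have
  \begin{equation}
    \label{eq:system}
    \cL S = S^2 \quad\text{and}\quad \cL P = 2PS - S^2.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $u_t = uS$, we have
  $S_t = \frac12(uS)_{xx} = \frac12 uS_{xx} + u_xS_x + S^2$.
  This is the first identity.
  Next let $\sigma \coloneqq \sqrt u$ and $p \coloneqq \sigma_x$, so that $P = p^2$,
  $u_x = 2\sigma p$, and $S = P + \sigma p_x$.
  Differentiating $\sigma_t = \frac12\sigma S = \frac12(\sigma p^2 + \sigma^2p_x)$, we find
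  \begin{equation*}
    p_t = \tfrac12 u p_{xx} + u_xp_x + \tfrac12 p^3.
  \end{equation*}
  Hence $\cL P = 2p\,\cL p - up_x^2 = P^2 - (S-P)^2 = 2PS - S^2$.
\end{proof}

We exploit this system through comparison with a Riccati equation.

\begin{lemma}
  \label{lem:Riccati}
  Let $c \in \R$ and $m,T > 0$ satisfy $cmT < 1$.
  Let $W$ be smooth and $x$-periodic on $[0,T]\times\R$, with $W(0,\anon) \leq m$ and
  $\cL W \leq cW^2$ wherever $W > 0$.
  Then $W \leq m/(1-cmt)$.
  In particular, if $c < 0$, then $W \leq 1/(|c|t)$ regardless of its initial values.
\end{lemma}

\begin{proof}
  The function $z(t) \coloneqq m/(1-cmt)$ is positive and solves $\dot z = cz^2$.
  The function $w(t) \coloneqq \max_x W(t,x)$ is Lipschitz.
  Suppose $w$ is differentiable at some $t \in (0,T)$ with $w(t) > z(t)$.
  At a point where the maximum is attained, $W_x = 0$ and $W_{xx} \leq 0$, so
  $\dot w = W_t \leq \cL W \leq cw^2$.
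  Thus $\frac{d}{dt}(w-z)_+ \leq c(w+z)(w-z)_+$ almost everywhere, and Gr\"onwall's
  inequality gives $w \leq z$.
\end{proof}

By \eqref{eq:system}, $\cL(-S) = -(-S)^2$ and $\cL P \leq P^2$.
Lemma~\ref{lem:Riccati} therefore yields
\begin{align}
  u_{xx} &\geq -2/t && \text{for } t > 0, \label{eq:AB}\\
  P &\leq 2\ell^2 && \text{for } 0 \leq t \leq 1/(2\ell^2). \label{eq:short}
\end{align}

\subsection{The first derivative}
To bound $P$ at later times, we trap $u$ between two parabolas.

\begin{lemma}
  \label{lem:parabolas}
  For all $0 \leq t < \lambda^{-1}$ and $x,y \in \R$,
  \begin{equation}
    \label{eq:parabolas}
    \frac{u_0(x) - \lambda(y-x)^2}{B + \lambda t} \leq u(t,y)
    \leq \frac{Bu_0(x) + \lambda(y-x)^2}{1-\lambda t}.
  \end{equation}
\end{lemma}

\begin{proof}
  Fix $x$ and consider the two functions of $(t,y)$ given by
  \begin{equation*}
    (1-\lambda t)u(t,y) - Bu_0(x) - \lambda(y-x)^2
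    \quad\text{and}\quad
    u_0(x) - (B+\lambda t)u(t,y) - \lambda(y-x)^2.
  \end{equation*}
  By \eqref{eq:main}, both solve the linear equation $w_t = \frac12 u\,w_{yy}$.
  Both are nonpositive at $t=0$: for the first this is \eqref{eq:Q}, and for the second
  it is \eqref{eq:Q} with $x$ and $y$ exchanged.
  Since $u$ is bounded on $[0,\lambda^{-1}]\times\R$, both are negative there for large
  $|y|$.
  The weak maximum principle on large rectangles shows that they remain nonpositive.
\end{proof}

\begin{proposition}
  \label{prop:first}
  We have $P \leq \Lambda(t)^2$ for $0 \leq t < \lambda^{-1}$.
\end{proposition}

\begin{proof}
  By \eqref{eq:short}, we may assume that $1/t \leq 2\ell^2$.
  Taylor's theorem, \eqref{eq:AB}, and the upper bound in \eqref{eq:parabolas} imply
  that for all $h \in \R$,
  \begin{equation*}
    h\,u_x(t,x) \leq u(t,x+h) - u(t,x) + \frac{h^2}{t}
    \leq \frac{Bu_0(x) + \lambda h^2}{1-\lambda t} + \frac{h^2}{t}
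    = \frac{Bu_0(x) + h^2/t}{1-\lambda t}.
  \end{equation*}
  Choosing $h = \pm\sqrt{Btu_0(x)}$, we obtain
  $u_x(t,x)^2 \leq 4Bu_0(x)/[t(1-\lambda t)^2]$.
  The lower bound in \eqref{eq:parabolas} at $y = x$ gives
  $u_0(x) \leq (B + \lambda t)u(t,x) \leq 2Bu(t,x)$.
  Therefore
  \begin{equation*}
    P = \frac{u_x^2}{4u} \leq \frac{2B^2}{t(1-\lambda t)^2}
    \leq \frac{4B^2\ell^2}{(1-\lambda t)^2} = \Lambda(t)^2. \qedhere
  \end{equation*}
\end{proof}

\subsection{The second derivative}
The term $-S^2$ in the equation for $P$ now allows us to bound $S$.

\begin{proposition}
  \label{prop:second}
  If $M,T > 0$ and $P \leq M$ on $[0,T]\times\R$, then
  $|S| \leq 6M + 3\sqrt{M/t}$ on $(0,T]\times\R$.
\end{proposition}

\begin{proof}
  Fix a sign and a number $j > 0$, and define
  \begin{equation*}
    k \coloneqq j+3 \quad\text{and}\quad W \coloneqq \pm S + k(P - 2M).
  \end{equation*}
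  Since $P \leq M$, we have $|S| \geq W + kM$.
  So wherever $W > 0$, both $|S| \geq kM$ and $|S| \geq W$ hold, and \eqref{eq:system}
  gives
  \begin{equation*}
    \cL W \leq S^2 + 2kM|S| - kS^2 \leq (3-k)S^2 \leq -jW^2.
  \end{equation*}
  By Lemma~\ref{lem:Riccati}, $W \leq 1/(jt)$.
  As $P \geq 0$ and the sign was arbitrary, we conclude that
  \begin{equation*}
    |S| \leq \frac{1}{jt} + 2jM + 6M \quad \text{on } (0,T]\times\R.
  \end{equation*}
  This holds for every $j > 0$.
  At a given time $t$, take $j = (Mt)^{-1/2}$.
\end{proof}

Because $\Lambda$ is increasing, we can apply Proposition~\ref{prop:second} with
$T = t$ and $M = \Lambda(t)^2$.
Thus both bounds in \eqref{eq:bounds} hold for smooth, positive, periodic solutions.

\section{Existence of strong, root-Lipschitz solutions}
\label{sec:existence}

We now remove the smoothness, positivity, and periodicity assumed above.
We then check that the data of Theorem~\ref{thm:DG} satisfy the two-point condition.

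\subsection{Approximation}
We use the following classical result on uniformly parabolic equations.

\begin{proposition}[\cite{LSU68}]
  \label{prop:classical}
  If $f \colon \R \to (0,\infty)$ is smooth and periodic, then \eqref{eq:main} has a
  solution $u \in C^\infty([0,\infty)\times\R)$ with initial data $f$.
  It has the same period as $f$ and satisfies $\min f \leq u \leq \max f$.
\end{proposition}

\noindent
This is Theorem~V.8.1 of~\cite{LSU68} for the equation $u_t = a(u)u_{xx}$, where $a$ is
smooth, positive, constant near $\pm\infty$, and equal to $s/2$ for
$s \in [\min f,\max f]$.
The maximum principle keeps the solution in this range, uniqueness makes it periodic,
and it is smooth because $a$ and $f$ are.
The same theorem is used in~\cite{DG25}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
  Let $\pi_n \colon \R \to [-n,n]$ be the $4n$-periodic triangle wave that equals the
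  identity on $[-n,n]$.
  It is $1$-Lipschitz.
  Let $\eta_n$ be a smooth probability density supported in $[-1/n,1/n]$, and set
  \begin{equation*}
    g_n \coloneqq u_0\circ\pi_n \quad\text{and}\quad f_n \coloneqq \eta_n * g_n + \frac1n.
  \end{equation*}
  Then $f_n$ is smooth, positive, and periodic, and $f_n \to u_0$ locally uniformly.
  The inequality \eqref{eq:Q} is preserved, with the same constants, under composition
  with a $1$-Lipschitz map, under averaging of translates, and (as $B \geq 1$) under
  addition of a positive constant.
  So it holds for $f_n$.
  Moreover, $|g_n'| \leq 2\ell\sqrt{g_n}$ almost everywhere, so Jensen's inequality gives
  $|f_n'| \leq 2\ell\sqrt{f_n}$.
  That is, $\Lip\sqrt{f_n} \leq \ell$.

  Let $u^n$ be the solution with data $f_n$ from Proposition~\ref{prop:classical}.
  By Section~\ref{sec:estimates}, it satisfies \eqref{eq:bounds} and
  \eqref{eq:parabolas} (with $f_n$ in place of $u_0$) for every admissible pair
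  $(\lambda,B)$.
  Given $T < \kappa^{-1}$, choose $\lambda \in (\kappa,T^{-1})$.
  Using \eqref{eq:parabolas} with $x = 0$, then \eqref{eq:bounds}, and then
  \eqref{eq:main}, we find $C$ independent of $n$ such that on $(0,T]\times\R$,
  \begin{equation}
    \label{eq:uniform}
    u^n \leq C\jap{x}^2, \quad |u^n_x| \leq C\jap{x}, \quad
    |u^n_{xx}| \leq Ct^{-1/2}, \quad |u^n_t| \leq Ct^{-1/2}\jap{x}^2.
  \end{equation}
  By Arzel\`a--Ascoli, a subsequence converges locally uniformly on
  $[0,\kappa^{-1})\times\R$ to a continuous function $u \geq 0$ with $u(0,\anon) = u_0$.
  By \eqref{eq:uniform}, $u^n_x$ differs from the spatial difference quotient of $u^n$
  with step $h > 0$ by at most $Cht^{-1/2}$.
  Hence $u^n_x$ is locally uniformly Cauchy on $(0,\kappa^{-1})\times\R$ along our
  subsequence, and $u_x$ exists and is continuous there.

  Dominated convergence now yields \eqref{eq:weak}, and $u$ inherits \eqref{eq:bounds}
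  and the first two bounds in \eqref{eq:uniform}.
  In particular, $t \mapsto u(t,\anon) \in W^{1,\infty}_\loc$ is norm continuous for
  $t > 0$ and weak-$*$ continuous at $t = 0$.
  Since $t^{-1/2}$ is integrable near $0$, $u$ is a strong, root-Lipschitz solution on
  $[0,\kappa^{-1})$.

  It remains to prove the norm continuity at $t=0$ claimed in Remark~\ref{rem:trace}.
  Suppose $u_0 \in C^1$, so that $f_n' \to u_0'$ locally uniformly.
  Fix $x_0 \in \R$ and $\eps > 0$.
  On the rectangle $[0,T]\times[x_0-1,x_0+1]$, the functions $u^n$ and $|u^n_x|$ are
  bounded by a constant $C_0$, and $r \coloneqq u^n_x - u_0'(x_0)$ solves
  $r_t = \frac12u^nr_{xx} + \frac12u^n_xr_x$.
  We can choose $A > 0$ such that for all large $n$,
  \begin{equation*}
    |r| \leq \eps + A(x-x_0)^2 + 2AC_0t
  \end{equation*}
  on the bottom and sides of the rectangle.
  The right side is a supersolution, so the bound holds throughout.
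  Letting $n \to \infty$, we see that $u_x$ is continuous at $(0,x_0)$, as required.
\end{proof}

\subsection{The two-point condition}
The next lemma completes the proof of Theorem~\ref{thm:DG}.

\begin{lemma}
  \label{lem:HQ}
  Hypothesis~$\mathrm{H}(\kappa,\gamma)$ implies Hypothesis~$\mathrm{Q}(\kappa)$.
\end{lemma}

\begin{proof}
  Let $\rho \coloneqq d$ if $I \neq \R$, and $\rho(x) \coloneqq (x^2 + K/\kappa)^{1/2}$ if
  $I = \R$.
  When $I$ is bounded, $\gamma$ plays no role and we take $\gamma = 2$.
  In all cases $\rho$ is $1$-Lipschitz, and for some $K' \geq 1$,
  \begin{equation*}
    \frac{1}{K'}\min\{\rho^2,\rho^\gamma\} \leq u_0 \leq \min\{\kappa\rho^2,\,K'\rho^\gamma\}
    \quad\text{on } \R.
  \end{equation*}
  Fix $\lambda > \kappa$ and $x,y \in \R$.
  Write $a \coloneqq \rho(x)$ and $h \coloneqq |y-x|$, so that $\rho(y) \leq a+h$.
  If $\gamma = 2$ or $a \leq 1$, then $a^2 \leq K'u_0(x)$, and Young's inequality gives
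  \begin{equation*}
    u_0(y) \leq \kappa(a+h)^2 \leq \frac{\kappa\lambda}{\lambda-\kappa}a^2 + \lambda h^2.
  \end{equation*}
  Otherwise $\gamma < 2$ and $1 \leq a^\gamma \leq K'u_0(x)$.
  Then $D \coloneqq \sup_{s > 0}(4K's^\gamma - \lambda s^2)$ is finite, and
  \begin{equation*}
    u_0(y) \leq K'(a+h)^\gamma \leq 4K'a^\gamma + D + \lambda h^2
    \leq (4K' + D)a^\gamma + \lambda h^2.
  \end{equation*}
  Thus \eqref{eq:Q} holds with a constant $B \geq 1$ independent of $x$ and $y$.
\end{proof}

\begin{remark}
  The first case of this proof applies with $\rho = \dist(\anon,Z)$ for any nonempty
  closed set $Z$.
  So Theorem~\ref{thm:main} also covers all $u_0$ with Lipschitz square root such that
  $K^{-1}\rho^2 \leq u_0 \leq \kappa\rho^2$, however complicated the zero set $Z$ may be.
\end{remark}

\section{Uniqueness}
\label{sec:unique}

Finally, we derive uniqueness from a weighted energy estimate.

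\begin{proof}[Proof of Theorem~\textup{\ref{thm:unique}}]
  Fix $T < \bar T$.
  We claim that for some constant $C$ and some nonnegative $G \in L^1(0,T)$,
  \begin{equation}
    \label{eq:G}
    u \leq C\jap{x}^2 \quad\text{and}\quad u_x^2 \leq G(t)\,u
    \quad\text{a.e. on } (0,T)\times\R,
  \end{equation}
  and likewise for $v$.
  For a root-Lipschitz solution, this holds with $G$ constant, because $u(\anon,0)$ is
  bounded on $[0,T]$.
  For a strong solution, the quadratic
  $h \mapsto u + hu_x + \frac12h^2\|u_{xx}(t,\anon)\|_{L^\infty}$ dominates
  $u(t,x+h) \geq 0$.
  Its discriminant is nonpositive, so we can take $G = 2\|u_{xx}(t,\anon)\|_{L^\infty}$.
  (This is Glaeser's inequality~\cite{Gla63}.)

  Let $w \coloneqq u-v$ and $m \coloneqq u+v$, so that $m_x^2 \leq 2Gm$ by \eqref{eq:G}.
  Subtracting the weak formulations, we find
  \begin{equation*}
    w_t = \tfrac14(mw)_{xx} - \tfrac12m_xw_x
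  \end{equation*}
  in the sense of distributions.
  Locally in space, $w \in L^2_tH^1_x$ and $w_t \in L^2_tH^{-1}_x$.
  So if $\zeta(x)$ is Lipschitz and compactly supported, then $\int\zeta^2w^2$ is
  absolutely continuous in time, with derivative $2\langle w_t,\zeta^2w\rangle$
  \cite[\S5.9.2, Theorem~3]{Eva10}.
  Using $m_x^2 \leq 2Gm$ and Young's inequality, we obtain
  \begin{align*}
    \frac{d}{dt}\int_\R\zeta^2w^2
    &= -\int_\R\Big[\tfrac12m\zeta^2w_x^2
       + \big(m\zeta' + \tfrac32m_x\zeta\big)\zeta ww_x + m_x\zeta\zeta'w^2\Big]\\
    &\leq C\int_\R\big[G\zeta^2 + m(\zeta')^2\big]w^2.
  \end{align*}
  Take $\zeta = (\jap{x}^{-3} - \eps)_+$, for which $m(\zeta')^2 \leq C\jap{x}^{-6}$.
  By \eqref{eq:G}, $E(t) \coloneqq \int_\R\jap{x}^{-6}w^2$ is bounded on $[0,T]$.
  Integrating in time, using $w(0,\anon) = 0$, and letting $\eps \to 0$, we arrive at
  $E(t) \leq C\int_0^t(1+G)E$.
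  Gr\"onwall's inequality shows that $E \equiv 0$, so $u = v$.
\end{proof}

\end{document}
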